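\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),topsep=3pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\sh}{\mathsf{a}}
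\newcommand{\act}{\text{-}\Set}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Aut}{Aut}

\title{COMONADS AS ORBIT SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among comonads on $\Set$, the polynomial ones are categories and the pullback-preserving ones are ionads. We classify all the small (i.e.\ accessible) ones. Each is obtained by taking connected components from a geometric surjection $\bL\to\bT$ out of a locally connected topos, and this surjection is essentially unique once it is required to be \emph{effective}. The base $\bL$ takes the place of the set of points of an ionad.

The comonad preserves weak pullbacks exactly when $\bL$ is atomic, so that the comonads of universal coalgebra are orbit spaces of ionads whose points carry isotropy. In this case $\bT$ depends only on the category of coalgebras, and $\bL$ only on the underlying endofunctor. Specializing further, comonads carried by generalized analytic functors are classified by categories with a chosen group of automorphisms at each object. We also determine which Grothendieck toposes are categories of coalgebras of weak-pullback-preserving comonads on $\Set$: those covered by an atomic topos. Some of these have no points.
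\end{abstract}

\section*{Introduction}

Fairbanks, Carlson, and Spivak~\cite{FCS} propose to read comonads on $\Set$ as generalized spaces. This paper identifies the spaces in question: every small comonad on $\Set$ is the orbit space of a canonical geometric morphism.

\subsection*{Categories and ionads}

Two classes of comonads on $\Set$ have been classified before. Ahman and Uustalu~\cite{AU} identified the polynomial comonads with small categories. Henry and Carlson (see~\cite[II.3]{FCS}) identified the pullback-preserving comonads with the ionads of Garner~\cite{Gar12}. A small one thus amounts to a topos $\bT$ with a surjection $p\colon\Set^X\to\bT$ from a set of points, and the comonad is the composite
\[
\Set\xrightarrow{\ \Delta\ }\Set^X\xrightarrow{\ p_*\ }\bT\xrightarrow{\ p^*\ }\Set^X\xrightarrow{\ \Sigma\ }\Set .
\]

What the other comonads are is one of the closing questions of~\cite{NS}, and it is the subject of~\cite{FCS}. There they are presented by subbases, which are far from unique, and their coalgebras need not form a topos. A running example is the comonad
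\[
S\ \mapsto\ S+S\times (S^2/\mathbb Z_2),
\]
whose coalgebras are undirected multigraphs. Its formula suggests what is missing from the ionad picture. The edge ought to be a point with symmetry group $\mathbb Z_2$, and it is the passage to orbits that destroys pullbacks.

\subsection*{Orbit spaces}

We therefore let points have internal structure. A \emph{thick ionad} is a geometric surjection $p\colon\bL\to\bT$ whose \emph{base} $\bL$ is locally connected. Its \emph{orbit comonad} $C_p$ is
\[
\Set\xrightarrow{\ \Delta\ }\bL\xrightarrow{\ p_*\ }\bT\xrightarrow{\ p^*\ }\bL\xrightarrow{\ \pi_0\ }\Set .
\]
When $\bL$ is the topos of $G$-sets, $\pi_0$ takes orbits. As with orbifolds, some structure may be invisible in the orbit space. A thick ionad with no such redundancy will be called \emph{effective} (Definition~\ref{def:effective}).

\begin{maintheorem}
The assignment $p\mapsto C_p$ is an equivalence from the 2-groupoid of effective thick ionads to the groupoid of small comonads on $\Set$. The $C_p$-coalgebras form a full reflective subcategory of $\bT$, and properties of the comonad translate as in Table~\ref{tab}.
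\end{maintheorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Comonad preserves & Effective $p\colon\bL\to\bT$ & Reference\\
\hline
(no condition) & $\bL$ locally connected & Theorem~\ref{thm:main}\\
preimages & subcoalgebras become summands in $\bL$ & Proposition~\ref{prop:taut}\\
weak pullbacks & $\bL$ atomic & Theorem~\ref{thm:wpb}\\
weak wide pullbacks & category with a group at each object & Theorem~\ref{thm:analytic}\\
\hline
pullbacks & $\bL$ discrete: an ionad & \cite[II.3]{FCS}\\
wide pullbacks & category & \cite{AU}\\
\hline
\end{tabular}
\caption{The classification. The last two rows are the previously known cases.}\label{tab}
\end{table}

\subsection*{Universal coalgebra}

For an arbitrary comonad, effectiveness includes a condition in the style of Beck's theorem, and the Main Theorem is best read as a canonical form. It becomes very concrete under the usual hypothesis of universal coalgebra, preservation of weak pullbacks.

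\emph{Every} surjection $p\colon\bA\to\bT$ from an atomic topos has a weak-pullback-preserving orbit comonad. Its coalgebras are the subobjects of the objects $p_*\Delta S$, and $p$ is effective just when these generate $\bT$ and $p$ is localic (Theorem~\ref{thm:wpb}). The comonad is then assembled from two separate invariants. The topos $\bT$ can be computed from the abstract category of coalgebras (Proposition~\ref{prop:canonical}). The base $\bA$ can be computed from the endofunctor alone, without its counit or comultiplication (Proposition~\ref{prop:isotropy}).

It follows that a topos is the category of coalgebras of such a comonad if and only if it is covered by an atomic topos (Theorem~\ref{thm:toposes}). So a topos can be comonadic over $\Set$ without having a single point.

\subsection*{Outline and contributions}

Section~\ref{sec:spreads} builds a locally connected topos from any set-valued functor and characterizes it. Section~\ref{sec:class} proves the classification. Section~\ref{sec:wpb} treats weak pullbacks, and Section~\ref{sec:analytic} extends the theorem of Ahman and Uustalu from polynomial to analytic functors. Appendix~\ref{app} shows that atomic toposes cannot be replaced by groups, even for finitary comonads. The classification concerns comonads and their isomorphisms; we do not translate noninvertible comonad maps or continuous maps.

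Several ingredients are due to others. Section~\ref{sec:spreads} is a variant of the correspondence of Bunge and Funk between Lawvere distributions and complete spreads~\cite{BF96,BF06}, combined with the smallest subtopos closed under coproducts studied by Funk~\cite{Funk}; we prove what we use. Garner~\cite{Gar20} builds locally connected toposes from coproduct-preserving functors in a related way. Johnstone, Power, Tsujishita, Watanabe, and Worrell~\cite{JPTWW} showed that, given weak pullback preservation, coalgebras embed in a topos by effective completion; this is the precursor of our $\bT$. Co-confluent bases and ``symmetrized categories'' come from~\cite[2.3]{FCS}. The words \emph{effective} and \emph{coarse} are borrowed from orbifolds and stacks.

\setcounter{section}{-1}
\section{Background}

\subsection{Toposes}

Topos means Grothendieck topos, and \emph{lex} means finite-limit-preserving; see~\cite{MM,Joh} for the following. A family of arrows \emph{covers} its codomain if it is jointly epimorphic. A class of objects \emph{generates} a topos if every object is covered by its members. A small generating full subcategory $\bB\subseteq\bT$ is dense, and the nerve exhibits $\bT$ as a subtopos of $\Psh(\bB)$. We write $\yo$ for Yoneda embeddings and $\sh$ for sheafification.

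A geometric morphism $p$ is a \emph{surjection} if $p^*$ is conservative, and \emph{localic} if the subobjects of the objects $p^*X$ generate its domain. Each geometric morphism factors, essentially uniquely, as a surjection onto a subtopos, its \emph{image}.

A topos is \emph{locally connected} if the constant object functor $\Delta$ has a left adjoint $\pi_0$. Each object $Z$ is then the coproduct of its connected components, indexed by $\pi_0Z$. A topos is \emph{atomic}~\cite{BD} if every object is a coproduct of \emph{atoms}, nonzero objects with no proper nonzero subobjects. Atomic toposes are Boolean, locally connected, and closed under slicing. Their components are their atoms, and every arrow between atoms is epic. A category is \emph{co-confluent} if every cospan extends to a commutative square. In that case the nonempty sieves form the \emph{atomic topology}, whose sheaves form an atomic topos.

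\subsection{Comonads on $\Set$}

For a comonad $C$ on $\Set$ we write $\Set^C$ for its category of coalgebras and $U_C\dashv R_C$ for the forgetful and cofree functors. We call $C$ \emph{small} if it is accessible. A functor preserving weak pullbacks preserves monomorphisms and their pullbacks along arbitrary arrows. It therefore preserves equalizers of \emph{coreflexive pairs} (pairs with a common retraction), since these are pullbacks of monomorphisms.

\begin{proposition}[{see \cite[I.2, I.3, 1.1]{FCS}}]\label{prop:facts}
Let $C$ be a comonad on $\Set$.
\begin{enumerate}
\item $U_C$ preserves coreflexive equalizers~\cite{LP}.
\item If $C$ is small, then $\Set^C$ is locally presentable.
\item If $C$ preserves weak pullbacks, then so does $U_C$~\cite{JPTWW}.
\item $C$ preserves preimages if and only if preimages of subcoalgebras under coalgebra maps are subcoalgebras. If $C$ preserves arbitrary intersections, then intersections of subcoalgebras are subcoalgebras.
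\item Let $U\colon\bT\to\Set$ have a right adjoint $R$, with comparison functor $K\colon\bT\to\Set^{UR}$. Then $\theta\mapsto\Set^\theta\circ K$ is a bijection from comonad maps $UR\to C$ to lifts of $U$ along $U_C$.\qed
\end{enumerate}
\end{proposition}

\section{Spreads}\label{sec:spreads}

In this section we write an arbitrary functor $P\colon\bB\to\Set$ as the set of components of a functor into a locally connected topos (Lemma~\ref{lem:exist}). We then show that two conditions determine this topos (Lemma~\ref{lem:unique}).

\begin{definition}
A locally connected topos $\bL$ is \emph{minimal} if no proper subtopos contains all the constant objects $\Delta S$.

A functor $F\colon\bB\to\bL$ is a \emph{spread} if for every $z\colon Z\to FX$, the object $Z$ is covered by arrows $w\colon W\to Z$ of the following kind: $W$ is a component of some $FY$, and $zw$ is the restriction of $Fg$ for some $g\colon Y\to X$ in $\bB$.
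\end{definition}

Let $\bB$ be small, let $P\colon\bB\to\Set$, and let $\pi\colon\El(P)\to\bB$ be the projection from the category of elements. There is a largest topology $J_P$ on $\El(P)$ for which all constant presheaves are sheaves~\cite[C2.1]{Joh}. Its covering sieves are those all of whose pullbacks satisfy the sheaf condition for constant presheaves. That is, a sieve $\mathcal S$ on $e$ covers if and only if $f^*\mathcal S$ is a connected presheaf for every $f\colon e'\to e$. We define
\[
\bL_P=\Sh(\El(P),J_P),\qquad q\colon\bL_P\to\Psh(\bB),\qquad q^*X=\sh(X\circ\pi).
\]

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item $\bL_P$ is locally connected and minimal.
\item The components of $q^*\yo Y$ are the objects $\sh\yo(Y,y)$ for $y\in PY$. Thus $\pi_0q^*\yo\cong P$.
\item $q^*$ is a spread, and the objects $Y$ in the definition may be taken representable.
\item If $\El(P)$ is co-confluent, then $J_P$ is the atomic topology.
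\end{enumerate}
\end{lemma}
\begin{proof}
(i) The constant presheaves are the constant objects of $\bL_P$. So $\Delta$ has a left adjoint, with $\pi_0\sh Z\cong\colim Z$. A subtopos containing the constant objects corresponds to a topology containing $J_P$ for which they are sheaves, and $J_P$ is the largest such.

(ii) We have $\yo Y\circ\pi\cong\sum_{y\in PY}\yo(Y,y)$, and each $\sh\yo(Y,y)$ is connected by the formula for $\pi_0$.

(iii) Given $Z\to q^*X$, cover $Z$ by arrows from objects $\sh\yo(Y,y)$. Each composite into $q^*X$ is a section of $\sh(X\circ\pi)$. After refining the cover, it comes from an element $g\in X(Y)$. It is then the restriction of $q^*g\colon q^*\yo Y\to q^*X$ to the component $y$.

(iv) By co-confluence, nonempty sieves are stable under pullback. Any two arrows in a sieve have a common refinement, so nonempty sieves are connected.
\end{proof}

\begin{lemma}\label{lem:unique}
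Let $\bB$ be small with finite limits, let $\bL$ be locally connected, and let $F\colon\bB\to\bL$ be lex. Put $P=\pi_0F$, and let $\varphi\colon\El(P)\to\bL$ send $(X,x)$ to the component $x$ of $FX$.
\begin{enumerate}
\item The functor $\varphi$ is flat.
\item If $F$ is a spread and $\bL$ is minimal, then $\varphi$ extends to an equivalence $\bL_P\simeq\bL$, which carries $q^*\yo$ to $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We check the three filtering conditions of~\cite[VII.8--9]{MM}. The components of $F1=1$ cover $1$. The product $\varphi(X,x)\times\varphi(X',x')$ is the union of the components of $F(X\times X')$ lying over $x$ and $x'$. Finally, let $u,v\colon(X,x)\rightrightarrows(X',x')$ have equalizer $E\to X$ in $\bB$. The equalizer of $\varphi u$ and $\varphi v$ is $FE\cap\varphi(X,x)$, which is the union of the components of $FE$ lying over $x$.

(ii) By (i) there is a geometric morphism $m\colon\bL\to\Psh(\El(P))$ with $m^*\yo=\varphi$ and $m_*Z=\bL(\varphi-,Z)$. We claim that each counit $\varepsilon\colon m^*m_*Z\to Z$ is invertible. Its domain is covered by the colimit inclusions $\tilde z\colon\varphi e\to m^*m_*Z$ indexed by the arrows $z\colon\varphi e\to Z$. These satisfy $\varepsilon\tilde z=z$ and $\tilde z\circ\varphi u=\widetilde{z\circ\varphi u}$.

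The spread condition at $X=1$ says that the objects $\varphi e$ generate $\bL$, so $\varepsilon$ is epic. The kernel pair of $\varepsilon$ is covered by the pullbacks $\varphi e\times_Z\varphi e'$ of pairs $z,z'$, where $e=(X,x)$ and $e'=(X',x')$. Apply the spread condition to
\[
\varphi e\times_Z\varphi e'\longrightarrow FX\times FX'=F(X\times X').
\]
It covers this pullback by objects $\varphi e''$ on which the two projections are $\varphi g$ and $\varphi g'$, for arrows $g\colon e''\to e$ and $g'\colon e''\to e'$ of $\El(P)$. Since $z\circ\varphi g=z'\circ\varphi g'$, we get $\tilde z\circ\varphi g=\tilde z'\circ\varphi g'$. So the two legs of the kernel pair agree, and $\varepsilon$ is monic.

Thus $m$ identifies $\bL$ with $\Sh(\El(P),J)$ for some topology $J$. Each $\varphi e$ is connected, so $m_*\Delta S$ is the constant presheaf on $S$. Hence $J\subseteq J_P$, and $\bL_P$ is a subtopos of $\bL$ containing all constant objects. By minimality it is all of $\bL$. Lastly $m^*(\yo X\circ\pi)\cong\sum_x\varphi(X,x)\cong FX$, naturally in $X$.
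\end{proof}

\section{The classification}\label{sec:class}

We define effective thick ionads in Section~\ref{sec:thick} and prove that they classify small comonads in Section~\ref{sec:proof}. In Section~\ref{sec:read} we read off the topos $\bT$ from the category of coalgebras and characterize preservation of preimages.

\subsection{Thick ionads}\label{sec:thick}

\begin{definition}
A \emph{thick ionad} is a geometric surjection $p\colon\bL\to\bT$ whose \emph{base} $\bL$ is locally connected. We write
\[
U=\pi_0p^*\colon\bT\to\Set,\qquad R=p_*\Delta\colon\Set\to\bT,
\]
so that $U\dashv R$. The \emph{orbit comonad} is $C_p=UR$, and $K\colon\bT\to\Set^{C_p}$ denotes the comparison functor. An object of $\bT$ is \emph{coarse} if it is the equalizer of a coreflexive pair $RS\rightrightarrows RS'$.
\end{definition}

Orbit comonads are small, because adjoint functors between locally presentable categories are accessible. The points $C_p(1)$ of the comonad are the connected components of the base.

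\begin{lemma}\label{lem:beck}
Suppose $U$ preserves the equalizers of coreflexive pairs $RS\rightrightarrows RS'$. Then $K$ has a fully faithful right adjoint whose essential image consists of the coarse objects. In particular, $K$ restricts to an equivalence from coarse objects to coalgebras.
\end{lemma}
\begin{proof}
This is Beck's argument. The right adjoint $N$ sends a coalgebra $h\colon E\to URE$ to the equalizer of the pair $Rh,\eta_{RE}\colon RE\rightrightarrows RURE$, which has the common retraction $R\varepsilon_E$. Applying $U$ gives a pair with equalizer $h$, so by hypothesis the counit $KN\to\id$ is invertible. The image of $N$ consists of coarse objects. It contains all of them, since it contains the objects $RS$ and is closed under limits.
\end{proof}

\begin{definition}\label{def:effective}
A thick ionad $p\colon\bL\to\bT$ is \emph{effective} if:
\begin{enumerate}[label=(E\arabic*)]
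\item $U$ preserves the equalizers of coreflexive pairs $RS\rightrightarrows RS'$, and the coarse objects generate $\bT$;
\item $p^*$ is a spread;
\item $\bL$ is minimal.
\end{enumerate}
\end{definition}

\begin{warning}
Some such condition is necessary for uniqueness. For every connected, locally connected topos $\bL$, the orbit comonad of $\bL\to\Set$ is the identity.
\end{warning}

An \emph{equivalence} from $p\colon\bL\to\bT$ to $p'\colon\bL'\to\bT'$ consists of equivalences $\alpha\colon\bL\to\bL'$ and $\beta\colon\bT\to\bT'$ with an isomorphism $\sigma\colon\alpha p^*\cong p'^*\beta$. A \emph{2-cell} between two equivalences is a pair of natural isomorphisms, between the functors $\alpha$ and between the functors $\beta$, commuting with the isomorphisms $\sigma$.

There is a unique natural isomorphism $\pi_0\cong\pi_0\alpha$, so $\sigma$ yields $\iota\colon U\cong U'\beta$. By Proposition~\ref{prop:facts}(v), there is a unique comonad map $\theta\colon C_p\to C_{p'}$ such that $\iota$ underlies an isomorphism $\Set^\theta K\cong K'\beta$. We say that the equivalence \emph{induces} $\theta$. This assignment respects composition and is constant along 2-cells, so $\theta$ is invertible.

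\subsection{Effective presentations}\label{sec:proof}

\begin{theorem}\label{thm:main}
The assignment $p\mapsto C_p$ is an equivalence from the 2-groupoid of effective thick ionads to the groupoid of small comonads on $\Set$. That is:
\begin{enumerate}
\item every small comonad is isomorphic to the orbit comonad of an effective thick ionad;
\item every isomorphism between orbit comonads of effective thick ionads is induced by an equivalence;
\item two such equivalences inducing the same isomorphism are related by exactly one 2-cell.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $C$ be small. Since $\Set^C$ is locally presentable, it has a small dense full subcategory $\bB$ closed under finite limits. Let $P$ be the restriction of $U_C$ to $\bB$, and let $\bT\subseteq\Psh(\bB)$ be the image of $q\colon\bL_P\to\Psh(\bB)$. We obtain a thick ionad
\[
p_{C,\bB}\colon\bL_P\to\bT,
\]
whose inverse image functor is the restriction of $q^*$ to $\bT$.

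The nerve $\nu\colon\Set^C\to\Psh(\bB)$ is fully faithful and has a left adjoint $\lambda$. The functors $U_C\lambda$ and $\pi_0q^*$ preserve colimits and agree on representables by Lemma~\ref{lem:exist}(ii). Hence
\begin{equation}\label{eq:adj}
U_C\lambda\cong\pi_0q^*\qquad\text{and}\qquad\nu R_C\cong q_*\Delta .
\end{equation}
So the nerves of cofree coalgebras lie in $\bT$. Every coalgebra is a coreflexive equalizer of cofree ones, so all of $\nu$ lands in $\bT$. Thus $\lambda\dashv\nu$ restricts to an adjunction between $\bT$ and $\Set^C$, with $U\cong U_C\lambda$ and $R\cong\nu R_C$. The lift $\lambda$ of $U$ corresponds to a comonad map $UR\to C$ whose components underlie the counits $\lambda\nu R_CS\to R_CS$, and these are invertible.

It remains to check effectiveness. A coreflexive pair $RS\rightrightarrows RS'$ is the nerve of a coreflexive pair of coalgebras. The functor $\nu$ preserves its equalizer, and so does $U\nu\cong U_C$ by Proposition~\ref{prop:facts}(i). The coarse objects are therefore the nerves of coalgebras. These include the representables, which generate $\bT$. This proves (E1). Conditions (E2) and (E3) hold by Lemma~\ref{lem:exist}(iii) and (i).

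(ii) Let $p\colon\bL\to\bT$ be effective, put $C=C_p$, and identify $\Set^C$ with the coarse objects by Lemma~\ref{lem:beck}. By (E1) there is a small full subcategory $\bB\subseteq\Set^C$ that is closed under finite limits and generates $\bT$. Any larger one would serve as well. Then $\bB$ is dense in $\bT$, hence in $\Set^C$, and $\bT$ is a subtopos of $\Psh(\bB)$.

The restriction $F$ of $p^*$ to $\bB$ is lex, and $\pi_0F=P$. It is a spread by (E2). Indeed, if $Y\in\bT$ is covered by objects $Y_i\in\bB$, then each component of $p^*Y$ is covered by components of the $p^*Y_i$. By (E3) and Lemma~\ref{lem:unique}, $\bL\simeq\bL_P$ over $\Psh(\bB)$. Since $p$ is a surjection, $\bT$ is the image of $q$. This gives an equivalence $p\simeq p_{C,\bB}$.

Both $K$ and $\lambda$ preserve colimits and restrict to the inclusion on $\bB$. So they are isomorphic, by an isomorphism lying over the given identification of $U$ with $U_C\lambda$. The equivalence therefore induces the identity of $C$, once the orbit comonad of $p_{C,\bB}$ is identified with $C$ as in (i).

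Now let $p$ and $p'$ be effective and let $\theta\colon C_p\cong C_{p'}$. Identify the two comonads along $\theta$, and choose $\bB$ large enough to generate both $\bT$ and $\bT'$. Then $p\simeq p_{C,\bB}\simeq p'$ induces $\theta$.

(iii) It suffices to show that an equivalence $(\alpha,\beta,\sigma)\colon p\to p$ inducing the identity receives exactly one 2-cell from the identity. Choose $\bB$ as in (ii). By hypothesis $\iota\colon U\cong U\beta$ underlies an isomorphism $K\cong K\beta$. Passing to right adjoints gives $\beta R\cong R$, so $\beta$ preserves coarse objects. As $K$ is fully faithful on these, there is a unique isomorphism $b\colon\id\cong\beta$ on $\bB$ with $Ub=\iota$. By density and cocontinuity, $b$ extends uniquely to $\bT$, and still $Ub=\iota$.

The isomorphism $\tau=\sigma^{-1}\circ p^*b\colon p^*\cong\alpha p^*$ then induces the canonical bijections on sets of components. So it restricts to isomorphisms $\varphi e\cong\alpha\varphi e$, natural in $e\in\El(P)$. Since $\bL\simeq\bL_P$ and $\alpha$ preserves colimits, these extend uniquely to $a\colon\id\cong\alpha$. We have $ap^*=\tau$ on $\bB$ by summing over components, and hence on $\bT$. Thus $(a,b)$ is a 2-cell. Any 2-cell must satisfy $Ub=\iota$ and $ap^*=\tau$, so it is the only one.
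\end{proof}

We call the resulting $p$ the \emph{effective presentation} of $C$. By Lemma~\ref{lem:beck} we may regard $\Set^C$ as a full reflective subcategory of $\bT$.

\begin{remark}
Large comonads are covered by changing universe. If $\Set$ is the category of sets of size less than an inaccessible $\kappa$, then the next universe is its free cocompletion under $\kappa$-filtered colimits. Every comonad on $\Set$ therefore extends to a small comonad there, from which it is recovered by restriction.
\end{remark}

\begin{example}[A point that splits]
Let $C$ be the density comonad of the function $2\to1$. Its coalgebras, the category $\mathbf{Shear}$ of~\cite[I.3]{FCS}, are sets partitioned into singletons and ordered pairs, and it does not preserve weak pullbacks. For $\bB$ we may take the arrow from the pair to the singleton. Then $\El(P)$ is a cospan and $J_P$ is trivial. So $\bL$ consists of sheaves on the space with two open points and one closed point lying in the closure of both. The topos $\bT$ consists of sheaves on the Sierpinski space, and $p$ identifies the two open points. In~\cite{FCS} this comonad is pictured as a point that divides in two under magnification, and the base realizes that picture as an actual space.
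\end{example}

\subsection{Sheaves and subcoalgebras}\label{sec:read}

\begin{proposition}\label{prop:canonical}
Let $p_{C,\bB}\colon\bL_P\to\bT$ be as above. A sieve $\mathcal S$ on $X\in\bB$ covers in $\bT$ if and only if, for every $f\colon Y\to X$ in $\bB$, the sieve $f^*\mathcal S$ exhibits $Y$ as its colimit in $\Set^C$. In particular $\bT$ depends only on the category $\Set^C$. If that category is a topos, then $\bT\simeq\Set^C$.
\end{proposition}
\begin{proof}
The sieve covers if and only if $q^*$ inverts $\mathcal S\hookrightarrow\yo X$. We have $\mathcal S\circ\pi=\sum_{x\in PX}\mathcal S_x$, where $\mathcal S_x$ is the sieve of arrows into $(X,x)$ that lie in $\mathcal S$. So $\mathcal S$ covers if and only if each $\mathcal S_x$ is $J_P$-covering. This says that $(f^*\mathcal S)_y$ is connected for all $f\colon Y\to X$ and $y\in PY$. Equivalently, $\pi_0q^*(f^*\mathcal S)\to PY$ is bijective for all $f$. By \eqref{eq:adj} and conservativity of $U_C$, this means that $\lambda(f^*\mathcal S)\to Y$ is invertible.

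If $\Set^C$ is a topos, then $\lambda$ is lex. The covering sieves are then just those inverted by $\lambda$, and their sheaves are the image of $\nu$.
\end{proof}

\begin{proposition}\label{prop:taut}
Let $p$ be the effective presentation of a small comonad $C$. Then $C$ preserves preimages if and only if $p^*V$ is a union of components of $p^*X$ for every subcoalgebra $V\subseteq X$.
\end{proposition}
\begin{proof}
We use Proposition~\ref{prop:facts}(iv). Suppose $C$ preserves preimages, and choose $\bB$ to contain $X$ and to be closed under subcoalgebras. For $x\in V$, consider the sieve generated by the monomorphism $(V,x)\to(X,x)$. Its pullback along $f\colon(Y,y)\to(X,x)$ is represented by $(f^{-1}V,y)$, so is connected. Hence $\sh\yo(V,x)\to\sh\yo(X,x)$ is invertible, and the claim follows by summing over $x\in V$.

Conversely, let $f\colon Y\to X$ be a coalgebra map, and let $V'$ be the pullback of $V$ in $\Set^C$, which is also its pullback in $\bT$. If $p^*V$ is a union of components, then $p^*V'$ is the union of the components of $p^*Y$ that map into it. Applying $\pi_0$ shows that $V'$ is a subcoalgebra carried by the preimage of $V$.
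\end{proof}

\section{Weak pullbacks}\label{sec:wpb}

We now show that preservation of weak pullbacks corresponds to atomicity of the base, and that effectiveness then simplifies (Section~\ref{sec:orbi}). We compute the base from the endofunctor in Section~\ref{sec:isotropy}, and we determine which toposes are categories of coalgebras in Section~\ref{sec:toposes}.

\subsection{Orbi-ionads}\label{sec:orbi}

\begin{definition}
An \emph{orbi-ionad} is a thick ionad whose base is atomic.
\end{definition}

\begin{lemma}\label{lem:atomic}
Let $\bA$ be atomic, let $\bB$ have finite limits, and let $F\colon\bB\to\bA$ be lex.
\begin{enumerate}
\item $\pi_0\colon\bA\to\Set$ preserves weak pullbacks.
\item $\bA$ is minimal.
\item $F$ is a spread if and only if the atoms of the objects $FY$ generate $\bA$.
\item If $\bB$ is small and $P=\pi_0F$, then there is a geometric morphism $\bA\to\bL_P$ whose inverse image carries $q^*\yo$ to $F$. It is an equivalence when the condition in (iii) holds.
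\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given a cospan of atoms, both legs are epic, so the pullback is nonzero. Any of its atoms lies over both ends.

(ii) A subtopos containing $\Delta\varnothing=0$ is dense, and a Boolean topos has no proper dense subtopos.

(iii) Necessity is the case $X=1$ of the definition. Conversely, given $Z\to FX$, cover $Z$ by arrows $W\to Z$ from atoms $W\subseteq FY$. The induced map $W\to FY\times FX=F(Y\times X)$ is monic, so it identifies $W$ with an atom of $F(Y\times X)$. On this atom, $W\to FX$ is the restriction of the second projection.

(iv) By (i), $\El(P)$ is co-confluent, so $J_P$ is the atomic topology. The functor $\varphi$ of Lemma~\ref{lem:unique} is flat and sends every arrow to an epimorphism, so it induces the geometric morphism. The last claim follows from (ii), (iii), and Lemma~\ref{lem:unique}(ii).
\end{proof}

\begin{theorem}\label{thm:wpb}
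A small comonad on $\Set$ preserves weak pullbacks if and only if its effective presentation is an orbi-ionad. Moreover, for an arbitrary orbi-ionad $p\colon\bA\to\bT$:
\begin{enumerate}
\item $C_p$ preserves weak pullbacks.
\item An object $Y$ of $\bT$ is coarse if and only if it is a subobject of some $RS$, if and only if the unit $Y\to RUY$ is monic. The functor $K$ restricts to an equivalence from these objects to the $C_p$-coalgebras.
\item $p$ is effective if and only if it is localic and the subobjects of the objects $RS$ generate $\bT$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The functors $R$ and $p^*$ preserve pullbacks, and $\pi_0$ preserves weak pullbacks.

(ii) The functor $U$ preserves weak pullbacks, hence monomorphisms and coreflexive equalizers. So Lemma~\ref{lem:beck} applies. Coarse objects are subobjects of objects $RS$. Every arrow $Y\to RS$ factors through the unit, so the second and third conditions are equivalent.

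Now let $Y\subseteq RS$. Let $\chi,t\colon RS\rightrightarrows R2$ be the transposes of the characteristic functions of the subsets $UY$ and $URS$ of $URS$, and let $Y'$ be their equalizer. An arrow $Z\to RS$ factors through $Y'$ exactly when $UZ\to URS$ lands in $UY$. Therefore $Y\subseteq Y'$ and $UY=UY'$. Subobjects in $\bA$ are determined by their atoms, so $p^*Y=p^*Y'$. Since $p$ is a surjection, $Y=Y'$. Finally $Y'$ is coarse, being the equalizer of the coreflexive pair
\[
(\id,\chi),\ (\id,t)\colon RS\rightrightarrows RS\times R2\cong R(S\times2).
\]

(iii) By (ii), condition (E1) says that the subobjects of the $RS$ generate. By Lemma~\ref{lem:atomic}, (E2) says that $p$ is localic, and (E3) is automatic.

For the first statement, one direction is (i). Conversely, suppose $C$ preserves weak pullbacks. Then so does $U_C$, by Proposition~\ref{prop:facts}(iii). Since $\bB$ is closed under pullbacks, $\El(P)$ is co-confluent. So the base $\bL_P$ of $p_{C,\bB}$ is atomic by Lemma~\ref{lem:exist}(iv).
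\end{proof}

The classification restricts to the known one for ionads.

\begin{corollary}
A small comonad $C$ preserves pullbacks if and only if the base of its effective presentation is discrete. In this case the effective presentation is the associated ionad $\Set^{C(1)}\to\Set^C$.
\end{corollary}
\begin{proof}
If the base is $\Set^X$, then $\pi_0$ is the sum functor, which preserves pullbacks. Conversely, the ionad associated in~\cite[II.3]{FCS} to a small pullback-preserving comonad $C$ is an orbi-ionad with orbit comonad $C$. It is localic because $1$ is a sum of generating atoms of its base. All units are monic because $U=U_C$ is faithful. So it is effective, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}[Finite partitions]
Let $G$ be the topological group of homeomorphisms of the Cantor space $2^\omega$, and let $G_0$ be the stabilizer of a point $\ast$. Let $\bT$ and $\bA$ be the toposes of continuous $G$-sets and $G_0$-sets, and let $p^*$ be restriction. Then $RS$ is the $G$-set of locally constant functions $2^\omega\to S$. Two such functions lie in the same $G_0$-orbit if and only if they have the same image and the same value at $\ast$. So $C_p(S)$ is the set of pointed finite subsets of $S$.

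The coarse objects are the sums of the orbits $\mathrm{Surj}(2^\omega,n)$ of locally constant surjections, and maps between these are given by surjections of finite sets. Thus the coalgebras are sets partitioned into finite parts, a bounded form of the category $\mathbf{Part}$ of~\cite[I.3]{FCS}. Stabilizers of clopen partitions form a neighborhood basis of the identity in $G$, and their traces form one in $G_0$. So $p$ is effective.
\end{example}

\subsection{Isotropy}\label{sec:isotropy}

An ionad's set of points $C(1)$ is visible in the endofunctor $C$. The same turns out to be true of the whole base of an orbi-ionad. For an infinite regular cardinal $\kappa$, let $\Set_\kappa$ be the category of sets of size less than $\kappa$, and let $C_\kappa$ be the restriction of $C$ to it.

\begin{proposition}\label{prop:isotropy}
Let $C$ be a comonad preserving weak pullbacks and $\kappa$-filtered colimits, with effective presentation $p\colon\bA\to\bT$. Then $\bA$ is the topos of sheaves on $\El(C_\kappa)$ for the atomic topology.

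Moreover, let $F\colon\Set_\kappa\to\bA'$ be any lex functor to an atomic topos such that $\pi_0F\cong C_\kappa$ and the atoms of the objects $FS$ generate $\bA'$. Then there is an equivalence $\bA'\simeq\bA$ carrying $F$ to the restriction of $p^*R$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:wpb}(iii), the atoms of the objects $p^*RS$ generate $\bA$. Each element of $CS=\pi_0p^*RS$ comes from $CS_0$ for some subset $S_0\subseteq S$ of size less than $\kappa$. Since $p^*RS_0\to p^*RS$ is monic, the two corresponding atoms are isomorphic. So the sets in $\Set_\kappa$ already supply a generating family. Now apply Lemma~\ref{lem:atomic}(iv) to the restriction of $p^*R$ and to $F$. Both $\bA$ and $\bA'$ are equivalent to $\bL_{C_\kappa}$, compatibly with these functors.
\end{proof}

\begin{example}[Edges of arbitrary shape]\label{ex:edges}
Let $H$ be an endofunctor of $\Set$, and consider the category of triples $(V,E,E\to HV)$. The functor sending a triple to $V+E$ has the right adjoint $S\mapsto(S,\,S\times HS,\,\mathrm{pr}_2)$. So
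\[
C(S)=S+S\times HS
\]
is a comonad. It is small and preserves weak pullbacks if the same holds for $H$.

Given any atomic topos $\bA$, let $Y$ be the sum of a generating set of atoms, and take $HS=\pi_0((\Delta S)^Y)$. The functor $FS=(S,\ \Delta S\times(\Delta S)^Y)$ into $\Set\times\bA$ is lex, with $\pi_0F\cong C$. Since $\Delta2$ is the subobject classifier of $\bA$, the object $Y$ embeds in $(\Delta2)^Y$, so the atoms of $F2$ generate. By Proposition~\ref{prop:isotropy} the base of $C$ is $\Set\times\bA$. Hence every connected atomic topos occurs as the isotropy of a point of some comonad.
\end{example}

\subsection{Toposes of coalgebras}\label{sec:toposes}

The toposes that arise from pullback-preserving comonads on $\Set$ are those with enough points. For weak pullbacks we have the following.

\begin{theorem}\label{thm:toposes}
A topos is equivalent to the category of coalgebras of a weak-pullback-preserving comonad on $\Set$ if and only if it admits a surjection from an atomic topos.
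\end{theorem}
\begin{proof}
If $\Set^C$ is a topos, then $C$ is a composite of adjoint functors between locally presentable categories, so it is small. By Theorem~\ref{thm:wpb} and Proposition~\ref{prop:canonical}, its effective presentation is a surjection from an atomic topos onto $\Set^C$.

Conversely, let $p\colon\bA\to\bT$ be a surjection with $\bA$ atomic, and let $X_0$ be the sum of a generating set of objects of $\bT$. Since $X_0\to1$ is epic, the composite $\bA/p^*X_0\to\bA\to\bT$ is again an orbi-ionad. For it we have
\[
UY=\pi_0p^*(X_0\times Y).
\]
We claim that this functor is faithful. Let $f\neq g\colon Y\rightrightarrows Y'$, and choose $u\colon X\to Y$ from a generator with $fu\neq gu$. The equalizer of $p^*(fu)$ and $p^*(gu)$ is a proper subobject of $p^*X$, so it is disjoint from some atom $W$. The graph of $p^*u$ over $W$ is an atom of $p^*(X\times Y)$, hence an element of $UY$. Its images under $Uf$ and $Ug$ are the graphs of $p^*(fu)$ and $p^*(gu)$ over $W$, which are disjoint atoms. So $Uf\neq Ug$.

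Thus all units $Y\to RUY$ are monic. By Theorem~\ref{thm:wpb}, $K$ is an equivalence and the orbit comonad preserves weak pullbacks.
\end{proof}

\section{Analytic comonads}\label{sec:analytic}

Call an endofunctor of $\Set$ \emph{analytic} if it has the form
\[
S\mapsto\sum_{x}S^{N_x}/G_x
\]
for a set-indexed family of sets $N_x$ and permutation groups $G_x$ on them. Joyal's analytic functors~\cite{Joy} are the finitary case. By Ad\'amek and Velebil~\cite[Theorem 3.3]{AV}, these are exactly the small endofunctors preserving weak wide pullbacks. For such comonads the classification can be stated without mentioning toposes.

\begin{definition}
An \emph{orbicategory} $(\bC,G)$ is a small category $\bC$ with a subgroup $G_x\leq\Aut(x)$ for each object $x$. We write $N_x$ for the set of cosets $G_yf$ of arrows $f\colon x\to y$ out of $x$. The group $G_x$ acts on $N_x$ by precomposition.

A functor $Y\colon\bC\to\Set$ is \emph{coarse} if two elements $a,b\in Y(y)$ are equal whenever, for every $h\colon y\to z$, the elements $ha$ and $hb$ lie in the same $G_z$-orbit. The orbicategory is \emph{effective} if its representable functors are coarse.
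\end{definition}

\begin{theorem}\label{thm:analytic}
Every orbicategory determines a comonad
\[
C(S)=\sum_{x\in\bC}S^{N_x}/G_x,\qquad\varepsilon[\xi]=\xi(G_x\id_x),\qquad\delta[\xi]=\bigl[\,G_yf\mapsto[\xi(-\circ f)]\,\bigr],
\]
whose coalgebras are equivalent to the coarse functors $\bC\to\Set$. Every comonad carried by an analytic functor arises in this way from an effective orbicategory, which is unique up to isomorphism.
\end{theorem}
\begin{proof}
Restriction of actions is the inverse image functor of an orbi-ionad
\[
p\colon\textstyle\prod_x(G_x\act)\to[\bC,\Set].
\]
Here $UY=\sum_xY(x)/G_x$, so $U\bC(x,-)=N_x$ and $RS(x)=S^{N_x}$. The unit sends $a\in Y(y)$ to the function $G_zh\mapsto G_zha$. This gives the displayed formulas, and it shows that the two meanings of coarse agree. The description of coalgebras is then Theorem~\ref{thm:wpb}(ii).

The morphism $p$ is localic, since the free orbit $G_x$ embeds in $p^*\bC(x,-)$. Representables are connected and projective, so if the coarse objects generate, then each representable is a retract of a coarse object and is itself coarse. Hence $p$ is effective if and only if $(\bC,G)$ is.

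\emph{Existence.} Let $C(S)=\sum_xS^{N_x}/G_x$ be any analytic comonad, with effective presentation $p\colon\bA\to\bT$. Choose an infinite regular $\kappa$ exceeding the sizes of all the $N_x$, and large enough that $\bT$ is generated by subobjects of objects $RS$ with $S\in\Set_\kappa$. The functor
\[
FS=(S^{N_x})_x\colon\Set_\kappa\to\textstyle\prod_x(G_x\act)
\]
is lex with $\pi_0F\cong C_\kappa$. Its atoms generate, because the orbit of the identity function $i_x\in N_x^{N_x}$ is free. By Proposition~\ref{prop:isotropy} we may take $\bA=\prod_x(G_x\act)$ and $p^*R=F$ on $\Set_\kappa$. Let $p_x\colon\bT\to\Set$ be the underlying set of the $x$-th factor of $p^*$. The functors $p_x$ are lex, cocontinuous, and jointly conservative.

By Theorem~\ref{thm:wpb}(ii), the subobjects of $RN_x$ are its subcoalgebras. Such a subobject $Y$ has $i_x\in p_xY$ exactly when $UY$ contains the orbit of $i_x$. Analytic functors preserve arbitrary intersections, so by Proposition~\ref{prop:facts}(iv) there is a smallest subobject $Y_x\subseteq RN_x$ with $i_x\in p_xY_x$.

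We claim that evaluation at $i_x$ is a bijection $\bT(Y_x,Y)\to p_xY$ for every $Y$. If two arrows agree at $i_x$, then their equalizer is all of $Y_x$ by the choice of $Y_x$; so evaluation is injective. For surjectivity we may assume that $Y\subseteq RS$ with $S\in\Set_\kappa$, since such objects generate and $p_x$ preserves covers. An element $\xi\in p_xY$ is then a function $N_x\to S$, and $R\xi$ sends $i_x$ to $\xi$. So $(R\xi)^{-1}Y$ contains $Y_x$, and $R\xi$ restricts to the required arrow.

Thus the functors $\bT(Y_x,-)$ are cocontinuous and jointly conservative. By the standard characterization of presheaf categories, $Y\mapsto(p_xY)_x$ is an equivalence $\bT\simeq[\bC,\Set]$, where $\bC$ has the objects $x$ and
\begin{equation}\label{eq:nat}
\bC(x,y)=\bT(Y_y,Y_x)=\mathrm{Nat}(p_x,p_y).
\end{equation}
The action of $G_x$ on $p_x$ is faithful, as $i_x$ has trivial stabilizer. It therefore makes $G_x$ a subgroup of $\Aut(x)$. So $p$ is the orbi-ionad of an orbicategory, which is effective because $p$ is.

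\emph{Uniqueness.} By Theorem~\ref{thm:main}, effective orbicategories $(\bC,G)$ and $(\bC',G')$ with isomorphic comonads have equivalent orbi-ionads, say by $(\alpha,\beta,\sigma)$. Up to isomorphism, $\alpha$ comes from a bijection $x\mapsto x'$ and group isomorphisms $G_x\cong G'_{x'}$. Then $\sigma$ provides equivariant isomorphisms $p_x\cong p'_{x'}\beta$. By \eqref{eq:nat}, these give an isomorphism $\bC\cong\bC'$ carrying each $G_x$ to $G'_{x'}$.
\end{proof}

When all the groups are trivial, every functor is coarse and we recover the theorem of Ahman and Uustalu.

\begin{example}[Undirected multigraphs]
Let $\bC$ have objects $E$ and $V$, an involution $r$ of $E$, and arrows $s,t\colon E\to V$ with $sr=t$. Take $G_E=\{\id,r\}$ and $G_V$ trivial. The comonad is the one in the introduction. A functor $\bC\to\Set$ is a directed graph with a reversal operation on edges, and it is coarse when reversal fixes every loop. Such graphs are the undirected multigraphs. So these fail to form a topos because $\bT$ also contains loops that remember a direction.
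\end{example}

\begin{example}[Permutation groups]
Let $\bC$ be a group $\Gamma$ with a subgroup $G$. The orbicategory is effective exactly when $\bigcap_{h\in\Gamma}h^{-1}Gh$ is trivial, i.e.\ when $\Gamma$ acts faithfully on $N=G\backslash\Gamma$. Thus each transitive permutation group gives a one-point comonad $S\mapsto S^N/G$. The endofunctor remembers the action of the point stabilizer, and by Theorem~\ref{thm:analytic} the comonad remembers the entire permutation group.
\end{example}

\appendix
\section{Counterexamples}\label{app}

By Theorem~\ref{thm:toposes}, comonads on $\Set$ reach toposes that ionads do not.

\begin{counterexample}[Pointless topos of coalgebras]
Makkai~\cite[Section 5]{Mak}, adapting an example of Malitz, constructed a connected atomic topos with no points; see also~\cite[D3.4.14]{Joh}. It covers itself, so it is the category of coalgebras of a weak-pullback-preserving comonad on $\Set$. It is not the category of coalgebras of any pullback-preserving one.
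\end{counterexample}

In Section~\ref{sec:analytic} each summand of the comonad was a quotient of a lex functor by a group. This fails for general weak-pullback-preserving comonads, even finitary ones describing weighted graphs.

\begin{counterexample}[Isotropy that is not a group]
Let $M$ be a commutative monoid and let $e\in M$. A \emph{V-measure} of total mass $e$ on a Boolean algebra $B$ is a finitely additive $\mu\colon B\to M$ with $\mu(1)=e$, vanishing only at $0$, and satisfying the \emph{V-condition}: whenever $\mu(c)=m+m'$, the element $c$ is a disjoint join $a\vee a'$ with $\mu(a)=m$ and $\mu(a')=m'$. Answering a question of Dobbertin~\cite{Dob}, Wehrung~\cite{Weh} found a conical refinement monoid $M$ with an order-unit $e$ for which no Boolean algebra carries such a measure.

Let $HS$ be the set of finitely supported functions $S\to M$ with sum $e$. This functor is finitary, and it preserves weak pullbacks because $M$ is a conical refinement monoid~\cite{GS}. Consider the comonad $C(S)=S+S\times HS$ of Example~\ref{ex:edges}. Let $P$ be the restriction of its summand $S\times HS$ to finite sets. By Proposition~\ref{prop:isotropy}, $\bL_P$ is a connected component of the base of $C$. We claim that it has no points.

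Suppose $r$ is a point, and let $D=r^*q^*\yo$, a lex functor on finite sets. Then $B=D(2)$ is a Boolean algebra, and $D(n)$ is its set of ordered partitions of $1$ into $n$ possibly zero parts. Decomposition into atoms gives a natural transformation $D\to P$. Composing with the projection $P\to H$ gives a finitely additive $\mu\colon B\to M$ with $\mu(1)=e$.

Let $\mu(c)=m+m'$, and let $f\colon3\to2$ merge the first two elements. The image of $(c,\neg c)$ in $P(2)$ lifts along $Pf$ to an element with weights $(m,m',\mu(\neg c))$. Arrows between atoms are epic, hence surjective on stalks, so $(c,\neg c)$ lifts to a partition $(a,a',\neg c)$ with these weights. This is the V-condition. Since $M$ is conical, the $\mu$-null elements form an ideal, and the quotient of $B$ by it carries a V-measure of total mass $e$. This is a contradiction.

If $S\times HS$ were naturally the set of orbits of a group $G$ acting on a lex functor, then Lemma~\ref{lem:atomic}(iv) would give a geometric morphism $G\act\to\bL_P$, and hence a point. So it is not of this form.
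\end{counterexample}

\end{document}
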